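\documentclass[letterpaper]{article}

\usepackage[totalwidth=480pt, totalheight=680pt]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,dsfont}
\usepackage{algorithm,algpseudocode}
\usepackage{thm-restate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\ind}[1]{\mathds{1}_{\{#1\}}}
\newcommand{\threefield}[2]{$#1\,\vert\,\vert\,\sum #2$}

\title{Optimal Randomized and Improved Deterministic\\
Kill-and-Restart Strategies for Non-Clairvoyant Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider non-clairvoyant minimization of the total weighted completion time on one
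machine when an interrupted job loses all its progress. The best possible competitive ratio
was known to lie between $3$ and $1+3\sqrt3\approx 6.196$ for deterministic strategies and
between $2$ and $3.032$ for randomized ones. We narrow the first range to $[5,\,5.297]$ and
close the second: the optimal randomized ratio is
$\min_{u>1}\frac{(u-1)(2u-1)}{u\ln^2u}\approx 2.7284$. Both new strategies give up
synchronized rounds, and both lower bounds come from one experiment with heavy-tailed
thresholds. The same methods yield a randomized $2.732$-competitive strategy for identical
parallel machines, where the best known ratio was $4.547$, and the optimal randomized ratio
for lossy preemption with any recall factor.
\end{abstract}

\section{Introduction}\label{sec:intro}

A machine has to process $n$ jobs with processing times $p_j>0$ and weights $w_j>0$, and a
schedule with completion times $C_j$ costs $\sum_j w_jC_j$. With full information this
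problem, written \threefield{1}{w_jC_j}, is solved by sorting the jobs by
$p_j/w_j$~\cite{Smi56}. A \emph{non-clairvoyant} scheduler learns $p_j$ only when job~$j$
finishes, and it must interrupt jobs in order to have a bounded competitive ratio. If
interrupted jobs keep their progress, the best possible ratio is $2$, with or without
randomization~\cite{MPT94,KC03}.

Less is known about \emph{kill-and-restart strategies}, for which every new attempt at a job
starts from scratch. J\"ager, Sagnol, Schmidt genannt Waldschmidt, and Warode~\cite{JSSW25}
analyzed the \emph{$b$-scaling strategy}, which in round $q\in\Z$ grants each unfinished
job~$j$ one attempt of length $w_jb^q$. Their main theorems state that its competitive ratio
is $1+\frac{2b^{3/2}}{b-1}$, and that a random job order together with a random offset in the
exponent reduces the ratio to $\frac{2b+\sqrt b-1}{\sqrt b\ln b}$. The best choices of $b$
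give $1+3\sqrt3\approx6.196$ and about $3.032$. Both analyses are tight, so any improvement
requires a different strategy. They also proved that no deterministic strategy beats the
ratio~$3$, while for randomized strategies there is only the bound of~$2$ inherited from
preemptive scheduling. To our knowledge none of these four numbers has been improved since.

\paragraph{Our Contribution.}
We improve all four bounds. First, we raise the deterministic lower bound from $3$ to $5$.

\begin{restatable*}{theorem}{DetLB}\label{thm:detLB}
Every deterministic non-clairvoyant kill-and-restart strategy for \threefield{1}{C_j} has
competitive ratio at least $5-\mathcal O(1/\log n)$ on instances with $n$ jobs and
processing times $p_j\ge1$.
\end{restatable*}

We come within six percent of this bound with the \emph{cyclic scaling
strategy}~$\mathfrak C$. It visits the unfinished jobs in cyclic order and raises its time
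limit after every failed attempt, by a factor that depends on the weight still unfinished.

\begin{restatable*}{theorem}{DetUB}\label{thm:detUB}
The deterministic strategy $\mathfrak C$ is $\frac{2071}{391}$-competitive for
\threefield{1}{w_jC_j}, where $\frac{2071}{391}<5.297$.
\end{restatable*}

The proof measures time by the total weight of the failed attempts. On this clock the time
limit is a log-convex function, and this allows us to charge the cost of all failures to the
last failure of each job.

For randomized strategies we determine the optimal ratio. For $b>1$ let
\begin{equation}\label{eq:rho}
 \rho(b)\coloneqq\frac{4(\sqrt b-1)(2\sqrt b-1)}{\sqrt b\,\ln^2b},
 \qquad\text{and let}\qquad
 \rho^*\coloneqq\min_{b>1}\rho(b).
\end{equation}
The minimum exists because $\rho(b)\to\infty$ for $b\to1$ and for $b\to\infty$. Numerically,
$\rho^*\approx2.7284$ is attained at $b\approx13.8$. The \emph{staggered $b$-scaling
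strategy}~$\mathfrak S_b$ draws a separate, independent offset for every job and carries out
all attempts in increasing order of length per unit of weight.

\begin{restatable*}{theorem}{RandUB}\label{thm:randUB}
For every $b>1$, the randomized strategy $\mathfrak S_b$ is $\rho(b)$-competitive for
\threefield{1}{w_jC_j}. In particular, the ratio $\rho^*\approx2.7284$ is achievable.
\end{restatable*}

\begin{restatable*}{theorem}{RandLB}\label{thm:randLB}
Every randomized non-clairvoyant kill-and-restart strategy for \threefield{1}{C_j} has
competitive ratio at least $\rho^*-\mathcal O(1/\log n)$ on instances with $n$ jobs and
processing times $p_j\ge1$.
\end{restatable*}

Independence of the offsets turns the expected cost of $\mathfrak S_b$ into an inner product
in $L^2(0,\infty)$, up to diagonal terms. The Cauchy--Schwarz and Minkowski inequalities then
take the place of the Toeplitz eigenvalue computations in~\cite{JSSW25}.

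Finally, we turn to two settings from recent work of J\"ager, Klimm, Schicker, and
Warode~\cite{JKSW26}. On identical parallel machines they obtain the ratio $4.547$ by
assigning the jobs at random and running randomized $b$-scaling on each machine. We keep
their assignment and show that it costs almost nothing: the following ratio exceeds the
single-machine optimum by less than $0.004$.

\begin{restatable*}{theorem}{Parallel}\label{thm:parallel}
Assigning the jobs to machines independently and uniformly at random and running
$\mathfrak S_b$ on each machine is $\max\{\rho(b),\,2+\frac2{\ln b}\}$-competitive for
\threefield{\mathrm P}{w_jC_j}. For $b=16$ this is $\frac{21}{16\ln^22}<2.732$.
\end{restatable*}

In their model of \emph{lossy preemption}, an interrupted job retains a fraction $\gamma$ of
its progress. For the total weighted completion time they prove a deterministic lower bound
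of $3-\gamma$ and a randomized upper bound of
$\frac{(\sqrt b+1)(2\sqrt b-1-\gamma)}{\sqrt b\ln b}$. We improve both for every $\gamma<1$.

\begin{restatable*}{theorem}{Lossy}\label{thm:lossy}
For lossy preemption with recall factor $\gamma\in[0,1)$, the optimal randomized competitive
ratio for the total weighted completion time on one machine is $\min_{b>1}\rho_\gamma(b)$,
where
\[
 \rho_\gamma(b)\coloneqq\frac{4(\sqrt b-1)(2\sqrt b-1-\gamma)}{\sqrt b\,\ln^2b}.
\]
Every deterministic strategy has competitive ratio at least $3-\gamma+2\sqrt{1-\gamma}$.
\end{restatable*}

\paragraph{Related Work.}
\subparagraph{Kill-and-restart scheduling.}
Restarts entered online scheduling with the work of Shmoys, Wein, and
Williamson~\cite{SWW95} on the makespan. They also help clairvoyant algorithms when jobs
arrive over time~\cite{vSLP05}. The papers closest to ours are~\cite{JSSW25} and its
generalization~\cite{JKSW26}, whose single-machine bounds for $\gamma=0$ and our objective
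are those of~\cite{JSSW25}. From~\cite{JSSW25} we take the model, the use of attempts of
length $w_jb^{q+\xi}$, and the accounting by pairwise delays. Our deterministic adversary
shares with theirs the idea of making a job only slightly longer than what the strategy has
already tried. Geometric time limits have also been applied to memory-constrained scheduling
of language model inference~\cite{FYZ26}.

\subparagraph{Preemptive scheduling.}
Motwani, Phillips, and Torng~\cite{MPT94} obtained their randomized lower bound of $2$ from
independent random processing times, and Benomar and Perchet~\cite{BP24} used heavy-tailed
distributions for lower bounds in a model with predictions. Our lower bounds follow this
approach. The tail exponent $1/2$ that we use is visible in the tight instances for
$b$-scaling in~\cite{JSSW25}, where the number of jobs of length $b^\ell$ decays roughly like
$b^{-\ell/2}$. Independent random thresholds for the individual jobs appear in the
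randomized multilevel feedback algorithm of Kalyanasundaram and Pruhs~\cite{KP03} for the
total flow time.

\subparagraph{Further related work.}
Cyclic strategies that increase their depth after every step, and not only after every
round, are standard in the search for one target on several rays~\cite{BCR93,KMSY98} and in
the scheduling of contract algorithms~\cite{BFZ03}. Random offsets in the exponent are
likewise a classical tool in search problems~\cite{KRT96}. In our problem the set of open
alternatives shrinks in a way controlled by the adversary, which is why $\mathfrak C$ adapts
its growth rate.

\section{Preliminaries}\label{sec:prelim}

An instance consists of jobs $j\in[n]=\{1,\dots,n\}$, all available at time~$0$, with known
weights $w_j>0$ and unknown processing times $p_j>0$. We call $s_j\coloneqq p_j/w_j$ the
\emph{Smith ratio} of~$j$. Processing the jobs in non-decreasing order of $s_j$ is
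optimal~\cite{Smi56}. Hence, however the jobs are numbered, the optimal cost is
\begin{equation}\label{eq:opt}
 \opt=\sum_{1\le j\le k\le n}w_jw_k\min\{s_j,s_k\}.
\end{equation}
Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the inner product and the norm of
$L^2(0,\infty)$, and put $W(x)\coloneqq\sum_jw_j\ind{s_j>x}$. Since
$\|W\|^2=\sum_{j,k}w_jw_k\min\{s_j,s_k\}$, we can rewrite \eqref{eq:opt} as
\begin{equation}\label{eq:optW}
 \opt=\frac12\|W\|^2+\frac12\sum_jw_jp_j.
\end{equation}
We use the name of a strategy also for its cost on the instance at hand. A strategy is
\emph{$c$-competitive} if its cost, or its expected cost if it is randomized, is at most
$c\cdot\opt$ on every fixed instance. Its \emph{competitive ratio} is the infimum of these~$c$.

\paragraph{Kill-and-Restart Strategies.}
We work in the model of~\cite{JSSW25} and call the attempts \emph{probings}. A probing of
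job~$j$ of \emph{length} $\tau\in(0,\infty]$ occupies the machine for the \emph{duration}
$\min\{\tau,p_j\}$. It \emph{succeeds}, and completes $j$, if $\tau\ge p_j$. Otherwise it
\emph{fails}. A deterministic strategy chooses its probings on the basis of the outcomes and
durations observed so far. (In~\cite{JSSW25} it is a function of a state. That state contains
the processing times of the completed jobs, from which the history can be replayed, so the
two views agree.) A randomized strategy is a distribution over deterministic ones.

The cost of a schedule is the integral over time of the unfinished weight. Therefore
\begin{equation}\label{eq:cost}
 \sum_jw_jC_j\ \ge\sum_{\text{probings }\pi}(\text{duration of }\pi)\cdot
 (\text{weight unfinished at the start of }\pi),
\end{equation}
with equality if the machine is never idle.

The model allows infinitely many probings in bounded time. Like $b$-scaling, our strategies
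use this only to begin with a geometric sequence of arbitrarily short probings. If a positive
lower bound on the processing times is known, one can omit an initial part in which every
probing is certain to fail. This leaves finitely many probings and does not increase the cost.

\section{Lower Bounds for Randomized and Deterministic Strategies}\label{sec:lower}

Fix $n\ge3$ jobs of unit weight and a deterministic strategy $\mathfrak D$. Every job~$j$
independently draws a hidden \emph{threshold} $Z_j\in(1,n^2]$ with
\[
 \Pr[Z_j>z]=z^{-1/2}\quad\text{for }1\le z<n^2,\qquad \Pr[Z_j=n^2]=\frac1n.
\]
Integrating the tails gives
\begin{equation}\label{eq:moments}
 \E[Z_j]=2n-1\qquad\text{and}\qquad \E[\min\{Z_j,Z_k\}]=1+2\ln n\quad(j\ne k).
\end{equation}
We call $j$ \emph{long} if $Z_j=n^2$ and \emph{short} otherwise. We run $\mathfrak D$ and let
a probing of $j$ of length $\tau$ succeed if and only if $\tau\ge Z_j$. At any moment, let
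$\mu_j$ be the maximum of $1$ and the lengths of the failed probings of $j$, so that
$\mu_j<Z_j$. When a probing of length $\tau$ succeeds, we fix its duration $p_j$ by one of two
rules:
\begin{itemize}
 \item[(R)] $p_j\coloneqq Z_j$;
 \item[(D)] $p_j\coloneqq\min\{\tau,\mu_j+1\}$ if $j$ is short, and $p_j\coloneqq n^2$ if $j$
 is long.
\end{itemize}
Both rules ensure $\mu_j<p_j\le\tau$. A job that is never completed receives
$p_j\coloneqq Z_j$. For every outcome of the thresholds, the run is therefore exactly the run
of $\mathfrak D$ on the fixed instance $(p_1,\dots,p_n)$, and $1<p_j\le Z_j+1$ for all~$j$.

Call a probing of $j$ \emph{essential} if its length exceeds the current value of $\mu_j$.
All other probings are certain to fail and reveal nothing. An essential probing lasts at
least one time unit, so we can number these probings $i=1,2,\dots$ chronologically. Sums
over $i$ will range over the essential probings that take place. If the $i$th one probes
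job~$j$ with length $\tau$, let $d_i$ be its duration and $N_i$ the number of unfinished jobs
at its start. With the value of $\mu_j$ at its start, put
\[
 x_i\coloneqq\mu_j,\qquad y_i\coloneqq\min\{\tau,n^2\},\qquad
 u_i\coloneqq\sqrt{y_i/x_i}>1,\qquad H_i\coloneqq\ind{Z_j<y_i}.
\]
We speak of a \emph{hit} if $H_i=1$.

Let $\mathcal F_i$ denote the observed outcomes and durations of the first $i-1$ essential
probings. They determine whether there is an $i$th one and, if so, the values of $j$, $x_i$,
$y_i$, and $N_i$. Each observation constrains only the threshold of the probed job, and all
that is known about an unfinished job~$j$ is $Z_j>\mu_j$. By independence,
\begin{equation}\label{eq:conditional}
 \Pr[Z_j>z\mid\mathcal F_i]=\sqrt{x_i/z}\quad\text{for }x_i\le z<n^2,
 \qquad\text{and hence}\qquad \E[H_i\mid\mathcal F_i]=1-\frac1{u_i}.
\end{equation}
A hit completes a short job. If there is no hit, then almost surely either $y_i<n^2$ and the
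probing fails, or $y_i=n^2$ and the probing completes a long job. In both cases $d_i=y_i$.
Writing $\bar d_i\coloneqq\E[d_i\mid\mathcal F_i]$, we obtain from \eqref{eq:cost} that
\begin{equation}\label{eq:costLB}
 \E[\mathfrak D]\ge\E\Bigl[\sum_iN_i\bar d_i\Bigr].
\end{equation}
The following lemma converts a trade-off between the duration and the hit probability of a
single probing into a bound on the total cost.

\begin{lemma}\label{lem:tradeoff}
Under either rule, suppose that $\mathfrak D$ completes all jobs almost surely. If $r>0$ is a
constant such that every essential probing satisfies
$\bar d_i\,(1-1/u_i)\ge r\,x_i\ln^2u_i$, then $\E[\mathfrak D]\ge r\,n^2(\ln n-1)$.
\end{lemma}

\begin{proof}
Consider the potential $\sum_j\sqrt{\mu_j}\,\ln(n/\sqrt{\mu_j})$, summed over the unfinished
jobs. It starts at $n\ln n$, stays in $[0,n^2]$, and almost surely reaches $0$ after finitely
many essential probings. The $i$th of these replaces the term of the probed job by $0$ in
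case of a hit, and otherwise by $\sqrt{y_i}\ln(n/\sqrt{y_i})$. This is also correct for
$y_i=n^2$, where the latter expression vanishes. By \eqref{eq:conditional}, the conditional
expected decrease of the potential is
\[
 \sqrt{x_i}\,\ln\frac n{\sqrt{x_i}}-\frac{\sqrt{y_i}}{u_i}\,\ln\frac n{\sqrt{y_i}}
 =\sqrt{x_i}\,\ln u_i.
\]
Summing over $i$ and using bounded and monotone convergence yields
$\E[\sum_i\sqrt{x_i}\ln u_i]=n\ln n$.

Every hit completes a job, so different hits have different values $N_i\in[n]$. Thus
\[
 \E\Bigl[\sum_i\frac{1-1/u_i}{N_i}\Bigr]=\E\Bigl[\sum_i\frac{H_i}{N_i}\Bigr]
 \le\sum_{N=1}^n\frac1N\le1+\ln n.
\]
The hypothesis, the Cauchy--Schwarz inequality, and \eqref{eq:costLB} now give
\[
 \sqrt r\,n\ln n
 \le\E\biggl[\sum_i\sqrt{N_i\bar d_i}\cdot\sqrt{\frac{1-1/u_i}{N_i}}\biggr]
 \le\sqrt{\E[\mathfrak D]\,(1+\ln n)}.
\]
The claim follows because $\ln^2n\ge(\ln n-1)(\ln n+1)$.
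\end{proof}

Under rule~(R) the instance does not depend on the strategy, so Yao's
principle~\cite{Yao77} applies.

\RandLB

\begin{proof}
Suppose that a randomized strategy is $c$-competitive on these instances, and draw the
instance by rule~(R). By Fubini's theorem, some outcome of the strategy's random choices is a
deterministic strategy $\mathfrak D$ with $\E[\mathfrak D]\le c\,\E[\opt]$. By \eqref{eq:opt}
and \eqref{eq:moments},
\[
 \E[\opt]=n(2n-1)+\binom n2(1+2\ln n)\le n^2\Bigl(\ln n+\frac52\Bigr).
\]
In particular, $\mathfrak D$ completes all jobs almost surely. We have
$d_i=\min\{y_i,Z_j\}$, so \eqref{eq:conditional} gives
\begin{equation}\label{eq:dR}
 \bar d_i=x_i+\int_{x_i}^{y_i}\sqrt{x_i/z}\dd z=x_i(2u_i-1).
\end{equation}
By \eqref{eq:rho}, $(2u-1)(1-1/u)=\rho(u^2)\ln^2u\ge\rho^*\ln^2u$ for all $u>1$. Hence
Lemma~\ref{lem:tradeoff} applies with $r=\rho^*$, and
$c\ge\rho^*\cdot\frac{\ln n-1}{\ln n+5/2}$.
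\end{proof}

Under rule~(D) the instance depends on the probings. This is legitimate against a
deterministic strategy, whose guarantee must hold for every instance that the experiment can
produce.

\DetLB

\begin{proof}
Let $\mathfrak D$ be $c$-competitive on these instances, and use rule~(D). Then
$\mathfrak D\le c\cdot\opt$ for every outcome. In particular, all jobs are completed and the
cost is bounded. A hit lasts at least $x_i$, and any other essential probing lasts $y_i$. Hence
\begin{equation}\label{eq:dD}
 \bar d_i\ge\frac{y_i}{u_i}+x_i\Bigl(1-\frac1{u_i}\Bigr)=x_i\Bigl(u_i+1-\frac1{u_i}\Bigr).
\end{equation}
We draw two conclusions. First, $\bar d_i(1-1/u_i)\ge x_i(u_i-1)^2/u_i\ge x_i\ln^2u_i$ by
Lemma~\ref{lem:sinh}, so Lemma~\ref{lem:tradeoff} gives $\E[\mathfrak D]\ge n^2(\ln n-1)$.
Second, $u+4/u\ge4$ implies $\bar d_i\ge5x_i(1-1/u_i)$, and by \eqref{eq:conditional} and
\eqref{eq:costLB},
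\begin{equation}\label{eq:five}
 \E[\mathfrak D]\ge5\,\E\Bigl[\sum_iN_ix_iH_i\Bigr].
\end{equation}

To bound $\opt$, process the short jobs in the order in which $\mathfrak D$ completes them,
and then the long jobs. Almost surely, each short job is completed by a hit~$i$. Its
processing time is at most $x_i+1$ and enters the completion times of at most $N_i$ short
jobs. The completion times of the short jobs thus sum to at most $\sum_iN_ix_iH_i+n^2$.
Every long job is finished by time $\sum_k(Z_k+1)$, so by \eqref{eq:moments} the long jobs
contribute in expectation at most
\[
 \sum_j\E\Bigl[\ind{Z_j=n^2}\sum_k(Z_k+1)\Bigr]
 =n\cdot\frac1n\bigl(n^2+1+2n(n-1)\bigr)\le3n^2.
\]
With \eqref{eq:five} we get $\E[\opt]\le\frac15\E[\mathfrak D]+4n^2$. Consequently,
\[
 \frac1c\le\frac{\E[\opt]}{\E[\mathfrak D]}\le\frac15+\frac4{\ln n-1},
 \qquad\text{that is,}\qquad c\ge5-\frac{100}{\ln n+19}.\qedhere
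\]
\end{proof}

\section{Scaling Without Synchronized Rounds}\label{sec:upper}

The $b$-scaling strategy keeps the probing length per unit of weight constant for a whole
round and then multiplies it by~$b$. In both strategies of this section the corresponding
quantity, which we call the \emph{level}, rises gradually during a pass through the jobs.

\subsection{Analysis of the Deterministic Cyclic Scaling Strategy}\label{sec:det}

Put $\alpha\coloneqq\frac85$. The strategy $\mathfrak C$ maintains a level $x>0$ and a queue
of the unfinished jobs, as described in Algorithm~\ref{alg:cyclic}. The step of the level
depends on the unfinished weight $A$, so the probing lengths of the surviving jobs are spread
out again after other jobs have left.

\begin{algorithm}[ht]
\caption{One step of the cyclic scaling strategy $\mathfrak C$}\label{alg:cyclic}
\begin{algorithmic}[1]
 \State $j\gets$ first job of the queue,\quad $A\gets$ total weight of the queue, including $j$
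 \State $x^+\gets x\cdot\e^{\alpha w_j/A}$
 \State probe $j$ with length $\frac A\alpha\,(x^+-x)$
 \If{the probing succeeds}
  \State delete $j$ from the queue \Comment{the level does not change}
 \Else
  \State move $j$ to the end of the queue and set $x\gets x^+$
 \EndIf
\end{algorithmic}
\end{algorithm}

It remains to specify the beginning. Until the first success we have $A=\sum_kw_k$, and one
pass through the queue multiplies the level by $\e^\alpha$. We index these passes by
$q\in\Z$. In pass~$q$, the step for job~$j$ starts with level
$x=\exp\bigl(\alpha q+\frac\alpha A\sum_{k<j}w_k\bigr)$ at time $Ax/\alpha$. These probings
follow each other without idle time. All sufficiently early ones fail, so there is a first
success. Every probing has length at least $w_jx$, and every failure raises the level by a
factor bounded away from~$1$. Hence all jobs are completed after finitely many further steps.

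Fix an instance, and from now on number the jobs in the order in which $\mathfrak C$
completes them. Let $A_j\coloneqq\sum_{k\ge j}w_k$, so that $A_{n+1}=0$. We introduce a
\emph{clock} that advances by $w_j$ during a failed probing of $j$ and stands still during a
successful probing. Let $t_j$ be its reading when $j$ completes, normalized so that
$t_1\le\dots\le t_n=0$. The failed probings then occupy half-open clock intervals that
partition $(-\infty,0)$. The weight that is unfinished during the failed probing containing
$t$ is
\[
 A(t)\coloneqq\sum_{k:\,t_k>t}w_k.
\]
On the interval $[t_0,t_0+w_j)$ of a failed probing that starts with level $x$, we set
$x(t)\coloneqq x\,\e^{\alpha(t-t_0)/A(t_0)}$. This defines a continuous increasing function
on $(-\infty,0]$ that tends to $0$ for $t\to-\infty$ and satisfies
\begin{equation}\label{eq:ode}
 A(t)\,x'(t)=\alpha\,x(t)\qquad\text{for }t\notin\{t_1,\dots,t_n\}.
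\end{equation}
We will use two properties. First, the length of a failed probing equals the integral of
$x(\cdot)$ over its clock interval. Second, $\ln x(\cdot)$ is convex, because its derivative
$\alpha/A(t)$ is non-decreasing. By the first property and \eqref{eq:cost},
\begin{equation}\label{eq:costC}
 \mathfrak C=F+\sum_{j=1}^nA_jp_j,\qquad\text{where}\quad
 F\coloneqq\int_{-\infty}^0A(t)\,x(t)\dd t
\end{equation}
is the cost of the failed probings.

For $a\in(A_{j+1},A_j]$ let $t(a)\coloneqq t_j$. This is the reading of the clock when the
unfinished weight drops below~$a$, that is,
\begin{equation}\label{eq:inverse}
 t<t(a)\iff a\le A(t).
\end{equation}
Define
\[
 \kappa\coloneqq\frac5{12},\qquad c\coloneqq\frac{1680}{391},\qquad
 \ell(a)\coloneqq\min\bigl\{x(t(a)-a),\ \kappa\,x(t(a))\bigr\}\quad\text{for }a\in(0,A_1].
\]
The first term in the minimum is the level one pass before the completion, during the last
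failed probing of the job in question. Lemma~\ref{lem:failures} charges $F$ to the values
$\ell(a)$, and Lemma~\ref{lem:job} shows that each job can pay its part of this charge,
together with its successful probing, from its share of the optimal cost.

\begin{lemma}\label{lem:failures}
$\displaystyle F\le c\int_0^{A_1}a\,\ell(a)\dd a$.
\end{lemma}

\begin{proof}
For $r\ge1$ let $K(r)\coloneqq\min\{\kappa,\ \frac5{16}r-\frac16\}>0$, and for $a\in(0,A_1]$
let
\[
 G(a)\coloneqq\int_{-\infty}^{t(a)}K\Bigl(\frac{A(t)}a\Bigr)\,x'(t)\dd t.
\]
By \eqref{eq:inverse}, the argument of $K$ is at least $1$. We claim that $G(a)\le\ell(a)$.
Write $X\coloneqq x(t(a))$ and $Y\coloneqq x(t(a)-a)$. Since $K\le\kappa$, we have
$G(a)\le\kappa X$. To show $G(a)\le Y$, note that the convexity of $\ln x$ and
Lemma~\ref{lem:simpson} imply
\[
 \frac1a\int_{t(a)-a}^{t(a)}x(t)\dd t\le\int_0^1X^{1-v}Y^v\dd v\le\frac{2X+5Y}6.
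\]
We bound $K$ by its first term for $t<t(a)-a$ and by its second term afterwards. With
\eqref{eq:ode} and $\frac5{16}\alpha=\frac12$, this gives
\[
 G(a)\le\frac5{12}Y+\frac1{2a}\int_{t(a)-a}^{t(a)}x(t)\dd t-\frac{X-Y}6
 \le\frac{5Y}{12}+\frac{2X+5Y}{12}-\frac{X-Y}6=Y,
\]
which proves the claim.

Next we exchange the order of integration by means of \eqref{eq:inverse}, substitute
$a=vA(t)$, and apply \eqref{eq:ode}:
\[
 \int_0^{A_1}a\,G(a)\dd a
 =\int_{-\infty}^0x'(t)\int_0^{A(t)}a\,K\Bigl(\frac{A(t)}a\Bigr)\dd a\dd t
 =J\int_{-\infty}^0A(t)^2x'(t)\dd t=\alpha JF,
\]
where $J\coloneqq\int_0^1\min\{\frac5{12}v,\ \frac5{16}-\frac v6\}\dd v$. The two linear
functions meet at $v=\frac{15}{28}$, so
\[
 J=\frac5{16}-\frac1{12}-\frac12\cdot\frac5{16}\cdot\frac{15}{28}=\frac{391}{2688}
 \qquad\text{and}\qquad\alpha J=\frac{391}{1680}=\frac1c.\qedhere
\]
\end{proof}

The jobs need not complete in the order of their Smith ratios. The term $\kappa\,x(t(a))$ in
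the definition of $\ell$ leaves enough room to absorb the resulting loss.

\begin{lemma}\label{lem:job}
Every job $j$ satisfies
\[
 A_jp_j+c\int_{A_{j+1}}^{A_j}a\,\ell(a)\dd a\ \le\ (1+c)\,w_j\sum_{k\ge j}w_k\min\{s_j,s_k\}.
\]
\end{lemma}

\begin{proof}
Between the last failed probing of $j$ and its successful one, every other job in the queue
is probed exactly once. The jobs that fail are precisely $j+1,\dots,n$. Thus the clock
intervals $I_{j+1},\dots,I_n$ of these failures partition $[t_j-A_{j+1},t_j)$, and the last
failed probing of $j$ occupies $I_j\coloneqq[t_j-A_j,\,t_j-A_{j+1})$. For all $k\ge j$, the
interval $I_k$ has length $w_k$, and $p_k>\int_{I_k}x(t)\dd t$.

We normalize by $X\coloneqq x(t_j)$ and $A_j$. Let
\[
 \omega\coloneqq\frac{w_j}{A_j},\qquad \sigma\coloneqq\frac{s_j}X,\qquad
 g(v)\coloneqq\frac{x(t_j-vA_j)}X\ \ (0\le v\le1),\qquad
 \lambda\coloneqq\min\Bigl\{\kappa,\ \frac1\omega\int_{1-\omega}^1g(v)\dd v\Bigr\}.
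\]
The function $g$ is decreasing, and $g(v)\ge\e^{-\alpha v}$ by \eqref{eq:ode}, because
$A(t)\ge A_j$ for $t<t_j$. Therefore
\begin{equation}\label{eq:g}
 \max\{\lambda,\e^{-\alpha v}\}\le g(v)\le1\qquad\text{for }0\le v\le1-\omega.
\end{equation}
The probing of $j$ on $I_j$ failed, and the next one, of length
$\frac{A_j}\alpha X(\e^{\alpha\omega}-1)$, succeeded. Hence
\[
 \lambda\le\sigma\le\hat\sigma\coloneqq\frac{\e^{\alpha\omega}-1}{\alpha\omega}.
\]
For $a\in(A_{j+1},A_j]$ we have $\ell(a)=X\min\{g(a/A_j),\kappa\}$, so the left-hand side of
the lemma is at most $w_jA_jX(\sigma+c\lambda)$. For the right-hand side we use
$w_k\min\{s_j,s_k\}\ge\int_{I_k}\min\{s_j,x(t)\}\dd t$ for $k>j$ and obtain
\[
 \sum_{k\ge j}w_k\min\{s_j,s_k\}
 \ge A_jX\Bigl(\omega\sigma+\int_0^{1-\omega}\min\{\sigma,g(v)\}\dd v\Bigr).
\]
With $R\coloneqq1+c>5$, it thus suffices to prove that the concave function
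\[
 h(y)\coloneqq R\Bigl(\omega y+\int_0^{1-\omega}\min\{y,g(v)\}\dd v\Bigr)-y
\]
is at least $c\lambda$ on $[\lambda,\hat\sigma]$. By \eqref{eq:g},
$h(\lambda)=R\lambda-\lambda=c\lambda$. If $R\omega\ge1$, then $h$ is non-decreasing and we
are done.

Otherwise $\omega<\frac15$, and by concavity it remains to check the endpoint $\hat\sigma$.
Since $1+y\le\e^y\le1+y+y^2$ on $[0,1]$, we have $1\le\hat\sigma\le1+\alpha\omega$. Moreover,
for $v\ge1-\omega>\frac45$ we have $\e^{-\alpha v}<\e^{-1}<\kappa$ and thus
$\max\{\lambda,\e^{-\alpha v}\}\le\kappa$. Together with \eqref{eq:g}, this yields
\begin{align*}
 h(\hat\sigma)
 &\ge R\omega+R\int_0^{1-\omega}\max\{\lambda,\e^{-\alpha v}\}\dd v-1-\alpha\omega\\
 &\ge R\int_0^1\max\{\lambda,\e^{-\alpha v}\}\dd v-1+\omega\bigl(R(1-\kappa)-\alpha\bigr).
\end{align*}
The last summand is non-negative because $R(1-\kappa)>\frac{35}{12}>\alpha$. By
Lemma~\ref{lem:integral}, the last integral is at least $\lambda+\frac{1-\lambda}5$. Hence
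$h(\hat\sigma)\ge R\lambda+(1-\lambda)-1=c\lambda$.
\end{proof}

\DetUB

\begin{proof}
Combining \eqref{eq:costC}, Lemmas~\ref{lem:failures} and~\ref{lem:job}, and \eqref{eq:opt},
we get
\[
 \mathfrak C\le\sum_{j=1}^n\Bigl(A_jp_j+c\int_{A_{j+1}}^{A_j}a\,\ell(a)\dd a\Bigr)
 \le(1+c)\sum_{j\le k}w_jw_k\min\{s_j,s_k\}=\frac{2071}{391}\cdot\opt.\qedhere
\]
\end{proof}

\subsection{Analysis of the Randomized Staggered Scaling Strategy}\label{sec:rand}

Fix $b>1$. The strategy $\mathfrak S_b$ draws independent offsets $\Xi_1,\dots,\Xi_n$
uniformly from $[0,1)$ and gives job~$j$ the set of levels
$\Lambda_j\coloneqq\{b^{q+\Xi_j}\mid q\in\Z\}$. Almost surely these sets are disjoint. The
strategy runs through $\bigcup_j\Lambda_j$ in increasing order and without idle time. At a
level $x\in\Lambda_j$ it probes $j$ with length $w_jx$, unless $j$ is already finished. The
probings below any given level have finite total length, so all starting times are well
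defined.

Let $D_{kj}$ be the time that the machine spends on job~$k$ up to the completion of job~$j$,
so that $C_j=\sum_kD_{kj}$. We express these delays through the functions
\begin{equation}\label{eq:phipsi}
 \varphi_j(x)\coloneqq\frac1{\ln b}\int_{1/b}^1\ind{s_j>zx}\,\frac{\mathrm dz}z,\qquad
 \psi_j(x)\coloneqq\frac1{\ln b}\Bigl(\frac1b\,\ind{s_j>x/b}
 +\int_{1/b}^1\ind{s_j>zx}\dd z\Bigr).
\end{equation}

\begin{lemma}\label{lem:delays}
For every job $j$ and every job $k\ne j$,
\[
 \E[D_{jj}]=\Bigl(1+\frac1{\ln b}\Bigr)p_j,\qquad
 \E[D_{kj}]=w_k\langle\varphi_j,\psi_k\rangle,\qquad
 \langle\varphi_j,\psi_j\rangle\ge\frac{s_j}{\ln b}.
\]
\end{lemma}

\begin{proof}
For every job $k$ and every measurable $f\ge0$, the substitution $x=b^{q+\xi}$ gives
\begin{equation}\label{eq:intensity}
 \E\Bigl[\sum_{x\in\Lambda_k}f(x)\Bigr]=\sum_{q\in\Z}\int_0^1f(b^{q+\xi})\dd\xi
 =\frac1{\ln b}\int_0^\infty f(x)\,\frac{\mathrm dx}x.
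\end{equation}
As $D_{jj}=p_j+\sum_{x\in\Lambda_j}w_jx\,\ind{x<s_j}$, the first formula follows.

Job $j$ completes at the unique level $L_j\in\Lambda_j\cap[s_j,bs_j)$. Since
$\log_b(L_j/s_j)$ is uniform on $[0,1)$, the ratio $s_j/L_j$ has density $1/(z\ln b)$ on
$(1/b,1]$, and so $\Pr[L_j>x]=\varphi_j(x)$. Job $k$ is probed at a level $x\in\Lambda_k$ if
and only if $s_k>x/b$, and this probing lasts $w_k\min\{x,s_k\}$. Hence, almost surely,
\[
 D_{kj}=w_k\sum_{x\in\Lambda_k}\min\{x,s_k\}\,\ind{s_k>x/b}\,\ind{L_j>x}.
\]
Evaluating the integral in \eqref{eq:phipsi} shows that
$\min\{x,s_k\}\,\ind{s_k>x/b}=x\,\psi_k(x)\ln b$. Because $L_j$ is independent of $\Lambda_k$,
\eqref{eq:intensity} yields the second formula. Finally, both functions in \eqref{eq:phipsi}
are non-negative, and for $x<s_j$ we have $\varphi_j(x)=1$ and $\psi_j(x)=1/\ln b$.
\end{proof}

\begin{lemma}\label{lem:norms}
$\displaystyle\sum_{j,k\in[n]}w_jw_k\langle\varphi_j,\psi_k\rangle\le\frac{\rho(b)}2\,\|W\|^2$.
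\end{lemma}

\begin{proof}
The left-hand side equals $\langle\Phi,\Psi\rangle$ for $\Phi\coloneqq\sum_jw_j\varphi_j$ and
$\Psi\coloneqq\sum_kw_k\psi_k$. With the dilations $W_z(x)\coloneqq W(zx)$, we have
\[
 \Phi=\frac1{\ln b}\int_{1/b}^1W_z\,\frac{\mathrm dz}z,\qquad
 \Psi=\frac1{\ln b}\Bigl(\frac1b\,W_{1/b}+\int_{1/b}^1W_z\dd z\Bigr).
\]
Since $\|W_z\|=z^{-1/2}\|W\|$, Minkowski's integral inequality gives
\begin{align*}
 \|\Phi\|&\le\frac{\|W\|}{\ln b}\int_{1/b}^1z^{-3/2}\dd z=\frac{2(\sqrt b-1)}{\ln b}\,\|W\|,\\
 \|\Psi\|&\le\frac{\|W\|}{\ln b}\Bigl(\frac1{\sqrt b}+\int_{1/b}^1z^{-1/2}\dd z\Bigr)
 =\frac{2\sqrt b-1}{\sqrt b\,\ln b}\,\|W\|.
\end{align*}
The product of the two constants is $\rho(b)/2$, and
$\langle\Phi,\Psi\rangle\le\|\Phi\|\,\|\Psi\|$.
\end{proof}

\RandUB

\begin{proof}
By Lemma~\ref{lem:delays}, $w_j\E[D_{jj}]\le w_jp_j+w_j^2\langle\varphi_j,\psi_j\rangle$.
Summing all delays and applying Lemma~\ref{lem:norms}, we obtain
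\[
 \E[\mathfrak S_b]\le\sum_jw_jp_j+\sum_{j,k}w_jw_k\langle\varphi_j,\psi_k\rangle
 \le\sum_jw_jp_j+\frac{\rho(b)}2\,\|W\|^2.
\]
As $\rho(b)\ge2$ by Lemma~\ref{lem:sinh}, this is at most $\rho(b)\cdot\opt$ by
\eqref{eq:optW}.
\end{proof}

\section{Extensions to Parallel Machines and Lossy Preemption}\label{sec:ext}

\subsection{Parallel Machines}

Suppose now that there are $m$ identical machines, and let $\opt_m$ be the optimal
clairvoyant cost. The analysis in~\cite{JKSW26} multiplies the single-machine guarantee by a
factor of $3/2$ for the random assignment. We avoid this factor by keeping the terms $D_{jj}$
apart from the delays between different jobs.

\Parallel

\begin{proof}
The levels at which a job is probed and completed depend only on its own Smith ratio and
offset. Hence a job $k\ne j$ delays $j$ by the amount $D_{kj}$ from Section~\ref{sec:rand} if
the two share a machine, and not at all otherwise. They share a machine with probability
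$1/m$, independently of the offsets. By Lemmas~\ref{lem:delays} and~\ref{lem:norms}, the
expected cost is
\[
 \sum_jw_j\E[D_{jj}]+\frac1m\sum_{j\ne k}w_j\E[D_{kj}]
 \le\Bigl(1+\frac1{\ln b}\Bigr)\sum_jw_jp_j+\frac{\rho(b)}{2m}\,\|W\|^2.
\]
On the other hand, let $W^{(i)}$ be the function $W$ of the jobs on machine~$i$ in an optimal
schedule. Then $W=\sum_iW^{(i)}$, and \eqref{eq:optW} together with the convexity of
$\|\cdot\|^2$ gives the bound of Eastman, Even, and Isaacs~\cite{EEI64},
\[
 \opt_m=\frac12\sum_jw_jp_j+\frac12\sum_{i=1}^m\|W^{(i)}\|^2
 \ge\frac12\sum_jw_jp_j+\frac1{2m}\,\|W\|^2.
\]
A termwise comparison proves the guarantee. For $b=16$ we have
$2+\frac2{\ln16}<2.722<\rho(16)=\frac{21}{16\ln^22}<2.732$.
\end{proof}

\subsection{Lossy Preemption}

In the model of~\cite{JKSW26}, each job has a \emph{progress} $Y$, which is initially $0$.
Running the job for an uninterrupted period of length $\tau$ changes its progress to
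$\max\{Y,\gamma Y+\tau\}$, and job~$j$ completes as soon as its progress reaches $p_j$. We
regard such a period as a probing with \emph{target} $y\coloneqq\gamma Y+\tau$. It succeeds
if and only if $y\ge p_j$, and its duration is
\begin{equation}\label{eq:lossy}
 \min\{y,p_j\}-\gamma Y,
\end{equation}
where $Y$ is the supremum of the earlier targets of the job. With targets in the role of
lengths, the discount $\gamma Y$ is the only difference from the kill-and-restart model.

\Lossy

\begin{proof}
For the upper bound, run $\mathfrak S_b$ with target $w_kx$ at level $x\in\Lambda_k$. The
previous target was $w_kx/b$, so the probing lasts $w_k(\min\{x,s_k\}-\gamma x/b)$.
Accordingly, we replace the coefficient $\frac1b$ of the first indicator of $\psi_j$ in
\eqref{eq:phipsi} by $\frac{1-\gamma}b$, and then
$\E[D_{kj}]=w_k\langle\varphi_j,\psi_k\rangle$ holds as before for $k\ne j$. Each failed
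target is discounted exactly once, so
$D_{jj}=p_j+(1-\gamma)\sum_{x\in\Lambda_j}w_jx\,\ind{x<s_j}$. Since
$\varphi_j(x)\psi_j(x)=\frac{1-\gamma/b}{\ln b}\ge\frac{1-\gamma}{\ln b}$ for $x<s_j$, we get
\[
 w_j\E[D_{jj}]=\Bigl(1+\frac{1-\gamma}{\ln b}\Bigr)w_jp_j
 \le w_jp_j+w_j^2\langle\varphi_j,\psi_j\rangle.
\]
In Lemma~\ref{lem:norms}, the bound on $\|\Phi\|$ is unchanged and the other bound becomes
$\|\Psi\|\le\frac{2\sqrt b-1-\gamma}{\sqrt b\ln b}\|W\|$. Hence the expected cost is at most
$\sum_jw_jp_j+\frac12\rho_\gamma(b)\|W\|^2$. By Lemma~\ref{lem:sinh} and \eqref{eq:optW},
this is at most $\rho_\gamma(b)\cdot\opt$.

For the lower bounds, we run the experiment of Section~\ref{sec:lower} with targets in place
of lengths. The progress of the job in the $i$th essential probing is at most $x_i$, so by
\eqref{eq:lossy} the discount is at most $\gamma x_i$. In particular, essential probings last
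at least $1-\gamma>0$ and can still be numbered chronologically. Statements
\eqref{eq:conditional} and \eqref{eq:costLB}, Lemma~\ref{lem:tradeoff}, and the upper bounds
on $\opt$ in terms of the thresholds and hits do not depend on the formula for the durations.

Under rule~(R), equation \eqref{eq:dR} becomes $\bar d_i\ge x_i(2u_i-1-\gamma)$. As
$(2u-1-\gamma)(1-1/u)=\rho_\gamma(u^2)\ln^2u$, Lemma~\ref{lem:tradeoff} applies with
$r=\min_b\rho_\gamma(b)$, and the proof of Theorem~\ref{thm:randLB} gives this lower bound for
$n\to\infty$.

Under rule~(D), inequality \eqref{eq:dD} becomes $\bar d_i\ge x_i(u_i-\gamma+1-1/u_i)$. This
is at least $x_i(u_i-1)$, so again $\E[\mathfrak D]\ge n^2(\ln n-1)$. Moreover, for all $u>1$,
\[
 \frac{u-\gamma+1-1/u}{1-1/u}=3-\gamma+(u-1)+\frac{1-\gamma}{u-1}\ge3-\gamma+2\sqrt{1-\gamma}.
\]
Thus \eqref{eq:five} holds with this constant in place of $5$, and the proof of
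Theorem~\ref{thm:detLB} gives the claim for $n\to\infty$.
\end{proof}

\section{Conclusion}

Losing all progress at an interruption raises the optimal randomized competitive ratio for
the total weighted completion time from $2$ to exactly $\rho^*\approx2.7284$, and the optimal
deterministic ratio from $2$ to a value between $5$ and $5.297$. We have not determined the
latter value, and we do not claim that our analysis of $\mathfrak C$ is tight. It also remains
open whether $\rho^*$ itself is achievable on every number of machines, and how much
unsynchronized probing helps when jobs are released over time.

\appendix
\section{Technical Lemmas}

\begin{lemma}\label{lem:sinh}
For $u>1$ we have $(u-1)^2/u\ge\ln^2u$. Consequently, $\rho(b)\ge\rho_\gamma(b)\ge2$ for all
$b>1$ and $\gamma\in[0,1)$.
\end{lemma}

\begin{proof}
We have $(u-1)/\sqrt u=2\sinh(\frac12\ln u)\ge\ln u$. With $u=\sqrt b$ it follows that
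\[
 \rho(b)\ge\rho_\gamma(b)=\frac{(u-1)(2u-1-\gamma)}{u\ln^2u}
 \ge\frac{2(u-1)^2}{u\ln^2u}\ge2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:simpson}
For $X,Y>0$ we have $\int_0^1X^{1-v}Y^v\dd v\le\frac{2X+5Y}6$.
\end{lemma}

\begin{proof}
The integrand has a non-negative fourth derivative, so the integral is at most the value
$\frac16(X+4\sqrt{XY}+Y)$ given by Simpson's rule. Moreover, $4\sqrt{XY}\le X+4Y$.
\end{proof}

\begin{lemma}\label{lem:integral}
Let $\alpha=\frac85$ and $\kappa=\frac5{12}$. For $0\le\lambda\le\kappa$ we have
$\int_0^1\max\{\lambda,\e^{-\alpha v}\}\dd v\ge\lambda+\frac{1-\lambda}5$.
\end{lemma}

\begin{proof}
The claim says that $\int_0^1\frac{\max\{\e^{-\alpha v}-\lambda,\,0\}}{1-\lambda}\dd v\ge\frac15$.
The integrand equals $\max\{1-\frac{1-\e^{-\alpha v}}{1-\lambda},\,0\}$ and is non-increasing
in $\lambda$, so we may assume $\lambda=\kappa$. It is then positive exactly for
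$v<v^*\coloneqq\frac1\alpha\ln\frac{12}5$. Since $\ln\frac{12}5<\frac9{10}$, we have $v^*<1$,
and the integral equals
\[
 \frac1\alpha-\frac{\kappa v^*}{1-\kappa}
 =\frac58\Bigl(1-\frac57\ln\frac{12}5\Bigr)>\frac58\cdot\frac5{14}>\frac15.\qedhere
\]
\end{proof}

\end{document}
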